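# The complete classification of near-equal ribbon Schur functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all compositions $\alpha,\beta$ for which $r_\alpha-r_\beta$ is a single Schur function $s_\nu$. The Durfee square of $\nu$ always has side two, and the solutions form sixteen infinite families. This proves a conjecture of Tom, who classified the cases $\nu_3\le1$ and $\nu_2\le2$.

## 1. Known results and new results

Billera, Thomas and van Willigenburg [2] determined when two ribbon Schur functions are equal. Tom [3] studied the next case,
$$r_\alpha-r_\beta=s_\nu .$$
The best previous classification that I know of is his.

**Theorem** (Tom [3, Theorem 3.1, Corollary 3.2]). If $\nu_3\le1$, then $r_\alpha-r_\beta=s_\nu$ exactly when $\nu=(m,n,1^d)$ with $n\ge2$ and, up to reversing either composition, $\alpha;\beta$ is one of

- $(n,1^d,m);\ (n-1,1^d,m+1)$,
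- $(m,n,1^d);\ (n-1,m+1,1^d)$,
- $(1^{d+1},m,n-1);\ (1^{d+1},n-1,m)$,
- $(1,m,1^d,n-1);\ (1,n-1,1^d,m)$,
- $(n-1,1^d,n,m-n+1);\ (n,1^d,n-1,m-n+1)$.

The solutions with $\nu_2\le2$ are the transposes of these five families.

Tom found six further families. He conjectured that there are no others [3, Conjecture 4.1] and checked this by computer for $|\nu|\le16$. We prove the conjecture in full.

**Theorem 1.** Suppose $\nu_2\ge3$ and $\nu_3\ge2$. Then $r_\alpha-r_\beta=s_\nu$ if and only if, up to reversing either composition, $(\alpha,\beta,\nu)$ appears below. Here $m\ge n\ge3$, $c\ge1$ and $d\ge0$, with $m\ge4$ in row V.

| | $\alpha$ | $\beta$ | $\nu$ |
|---|---|---|---|
| I | $(n-1,1^{c-1},2,1^{c+d},m)$ | $(n-1,1^{c+d},2,1^{c-1},m)$ | $(m,n,2^c,1^d)$ |
| II | $(m-n+1,n-1,1^{c-1},2,1^{c+d},n-1)$ | $(m-n+1,n-1,1^{c+d},2,1^{c-1},n-1)$ | $(m,n,2^c,1^d)$ |
| III | $(1^{c+d+1},m,n-1,1^c)$ | $(1^{c+d+1},n-1,m,1^c)$ | $(m,n,2^c,1^d)$ |
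| IV | $(1^c,m,n-1,1^{c-1},2,1^d)$ | $(1^c,n-1,m,1^{c-1},2,1^d)$ | $(m,n,2^c,1^d)$ |
| V | $(2,m,1,2,1)$ | $(2,1,2,m,1)$ | $(m,4,2)$ |
| VI | $(2,3,1^{d+2},2,1)$ | $(2,1^{d+2},2,3,1)$ | $(3,3,2,2,1^d)$ |

What is new is the completeness of this list. Together with Tom's theorem, it covers every partition $\nu$.

Partitions with $\nu_3\ge3$ are excluded by a stronger statement. Write symmetric functions as polynomials in $x_n=-h_n$. Let $F^{(k)}$ be the sum of the terms of $F$ with exactly $k$ factors. The *order* of $F$ is the least $k$ with $F^{(k)}\neq0$, and this $F^{(k)}$ is the *lowest part* of $F$. The order of $0$ is $\infty$.

**Theorem 2.** Let $k\ge3$. Let $a_1>\dots>a_k$ and $b_1>\dots>b_k$ be integers with $a_k+b_k>0$. Then $\pm\det(x_{a_i+b_j})$ is not the lowest part of a difference of two ribbon Schur functions.

We use the equality theorem of [2], Giambelli's formula and the Frobenius–König theorem. Comparing coefficients in the $h$-basis follows [2, 3], and our periodicity arguments are in the spirit of [2]. The prefix polynomial in Section 4 comes from work of Acharya, Das, Milenkovic, Orlitsky and Pan on string reconstruction [1]. No computer calculation is used.

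## 2. Words

Encode a composition of $N$ by the binary word $w=w_1\cdots w_{N-1}$ whose ones mark its proper partial sums. We call $N$ the *size* of $w$, and its number of ones the *weight* $\operatorname{wt}w$. A *run* is a maximal block of equal letters. Write $w^*$ for the reverse of $w$, $\bar w$ for its complement, and $w_{<n}=w_1\cdots w_{n-1}$. Put $[n]_Y=1+Y+\dots+Y^{n-1}$. Let $\chi(\cdot)$ be the indicator of a statement.

Define
$$L(w)=\sum x_{i_1}x_{i_2-i_1}\cdots x_{N-i_l},$$
summed over all sets $\{i_1<\dots<i_l\}$ of positions of ones. The empty set contributes $x_N$. MacMahon's formula [2, Proposition 2.1] says that $L(w)=(-1)^{\operatorname{wt}w+1}r_w$. Clearly $L(w^*)=L(w)$, and
$$L(w1w')-L(w0w')=L(w)L(w').\tag{1}$$
The polynomial $L(w)$ is $x_N$ plus a polynomial in earlier variables, so it is irreducible. The automorphism that acts as $(-1)^n\omega$ in degree $n$ sends $L(w)$ to $-L(\bar w)$.

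We use two specializations.

- The homomorphism $\theta:x_n\mapsto(Y-X)X^{n-1}$. By (1), $\theta L(w)=(Y-X)\pi(w)$, where $\pi(w)=X^{\#\text{zeros}}Y^{\#\text{ones}}$.
- The homomorphism $\kappa$ with $x_1\mapsto Y$ and $x_n\mapsto0$ for $n\ge2$. Put $\partial=\kappa\circ\sum_{n\ge2}\partial/\partial x_n$. If $w$ contains a zero and has $i$ leading and $j$ trailing ones, then $\kappa L(w)=0$ and $\partial L(w)=[i+1]_Y[j+1]_Y$.

**Lemma 3.** Suppose $L(w)=L(\tilde w)$. Then the two words have equal weight. For each letter, they have the same unordered pair consisting of the numbers of its leading and trailing occurrences. If $w$ has at most five runs, then $\tilde w\in\{w,w^*\}$.

*Proof.* The first two claims follow from $\theta$, $\partial$ and complementation.

For words $y=y_1\cdots y_l$ and $s$, put $y\circ s=sy_1s\cdots y_ls$. By [2, Theorem 4.1], $\tilde w$ arises by reversing some factors in a $\circ$-factorization of $w$. If $\tilde w\ne w,w^*$, then at least two factors are not palindromes. Hence $w=y\circ s$ with $l\ge2$ and $s$ nonconstant, and such a word has at least six runs. ∎

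For a function $u$, put $\delta u(i,j)=u(i)+u(j)-u(i+j)$.

**Lemma 4.** Let $u,v$ be real functions on $\{1,\dots,n-1\}$ with disjoint supports. Suppose $\delta u(i,j)\,\delta v(i,j)=0$ whenever $i+j<n$, and $\min\operatorname{supp}u<m=\min\operatorname{supp}v<n$. Then there are a divisor $d\ge3$ of $m$ and a nonzero odd $d$-periodic function $\tilde u$ such that $u=\tilde u$ and $v=0$ off $d\mathbb Z$.

*Proof.* The pairs $(i,m-i)$ give $u(i)=-u(m-i)$. So the $m$-periodic extension $\tilde u$ of $u|_{[1,m]}$ is odd. Let $d$ be its least period. Then $d\ge3$, because $\tilde u$ is odd and nonzero.

We induct over the nonmultiples $y>m$ of $d$. Suppose $v(y)\ne0$. The pairs $(i,y-i)$ give $\tilde u(i)=\tilde u(i-y)$ for all residues $i\not\equiv0,y\pmod d$. The differences $\tilde u(i)-\tilde u(i-y)$ sum to zero over all residues, and the two remaining ones both equal $\tilde u(y)$. So all of them vanish and $y$ is a period, a contradiction.

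Thus $v(y)=0$, and the pair $(m,y-m)$ gives $u(y)=u(y-m)$. ∎

## 3. Proof of Theorem 2

In this section, a word $f$ of size $N$ is also viewed as an $N$-periodic function with $f(0)=0$. Put $t_f=f-f^*$. A difference of two ribbon Schur functions with no linear term is $\pm(L(f)-L(g))$ for two words of equal size.

The order of $L(f)-L(g)$ is at least $3$ exactly when $f+f^*=g+g^*$. In that case
$$u=f-g^*,\qquad v=f-g$$
are odd, take values in $\{0,\pm1\}$, and have disjoint supports $U,V$. Also $t_f=u+v$ and $t_g=u-v$.

Let $i,j,l>0$ with $i+j+l=N$. The derivative $\partial^3L(f)/\partial x_i\partial x_j\partial x_l$ is the sum of $f(y)f^*(y')$ over the six ordered pairs $(y,y')$ drawn from $i,j,l$. Substituting gives
$$\frac{\partial^3(L(f)-L(g))}{\partial x_i\,\partial x_j\,\partial x_l}=-\big(u(i)+u(j)+u(l)\big)\big(v(i)+v(j)+v(l)\big).\tag{2}$$
This calculation needs $f+f^*=g+g^*$ only at $i,j,l$. By (2), the order is at least $4$ exactly when, in addition, $\delta u\,\delta v=0$ on $(\mathbb Z/N)^2$.

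### 3.1. The case $k=3$

Suppose the lowest part is $\pm\det(x_{M_{ij}})$, where $M_{ij}=a_i+b_j$. An even and an odd transversal of $M$ share one cell, and entries in the same row or column are distinct. So the two transversals have different multisets of entries.

Hence (2) is nonzero on every transversal, and its sign is the sign of the permutation, up to one global sign. In particular, every transversal has an entry in $U$ and an entry in $V$.

By the Frobenius–König theorem, a set of cells meeting every transversal contains an $r\times s$ submatrix with $r+s=4$. The two submatrices obtained from $U$ and $V$ are disjoint. After transposing, relabelling and interchanging $u,v$ as needed, the first row lies in $U$, and one of the following holds.

*The second row lies in $V$.* Then $\operatorname{sgn}\sigma=\varepsilon\,u(M_{1\sigma(1)})v(M_{2\sigma(2)})$ for all $\sigma\in S_3$ and a fixed sign $\varepsilon$. The right side has the same product over the even permutations as over the odd ones. The left side does not.

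*The entries $M_{22},M_{23},M_{32},M_{33}$ lie in $V$.* Then (2) equals $\pm2$ on both transversals through $M_{11}$. Each has $M_{11}$ as its only entry in $U$, so neither shares its multiset with another transversal. The factor $2$ must therefore come from a repeated entry, which gives $M_{22}=M_{33}$ and $M_{23}=M_{32}$. Since $M_{22}+M_{33}=M_{23}+M_{32}$, we get $M_{22}=M_{23}$, which is false.

### 3.2. Reflections

Call a divisor $d$ of $N$ a *level* of $f$ if $t_f$ is $d$-periodic off $d\mathbb Z$. *Reflection at $d$* replaces $f$ by $f^*$ off $d\mathbb Z$ and leaves it unchanged on $d\mathbb Z$. Reflection at $N$ is reversal.

**Lemma 5.** If $L(f)-L(g)$ has order at least $4$, then $g$ arises from $f$ by successive reflections at levels $D_1\mid D_2\mid\dots\mid D_r$.

*Proof.* Induct on $N$. If $u=0$ or $v=0$, then $g\in\{f,f^*\}$. Reversing $g$ interchanges $u$ and $v$, so we may assume $\min U<\min V$.

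Take $d$ from Lemma 4. Since $V=N-V$, we have $d\mid N$. Thus $d$ is a level of $f$, and $f=g$ off $d\mathbb Z$. By (2), the subwords on $d\mathbb Z$ satisfy the hypothesis of the lemma. Multiply their levels by $d$. If the number of these reflections is odd, precede them by a reflection at $d$. ∎

Now let $g\ne f$ be the reflection of $f$ at a level $d$. Then $\varphi=f-g$ is odd and $d$-periodic. Let $d_1$ be its least period. For $j\ge1$, let $d_{j+1}$ be the least positive multiple of $d_j$ that is a period of $f$ off $d_j\mathbb Z$. All the $d_j$ divide $N$.

Write $f_{(i,l)}=f_{i+1}\cdots f_{l-1}$, and put
$$C=\{0<c<N: d\mid c,\ t_f(c)\ne0\},\qquad E_c=L(f_{(c,N)})-L(g_{(c,N)}).$$
Note that $\varphi=0$ on $d_1\mathbb Z$ and that $t_f=\varphi$ off $C$.

**Lemma 6.** Let $j\ge1$ and suppose $C\subset d_j\mathbb Z$.

(a) For $c\in C$, the order of $E_c$ is at least $j+2$, and $E_c^{(j+2)}$ involves no $x_n$ with $d_j\mid n$.

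(b) For $c\in C$, we have $E_c^{(j+2)}=E_{N-c}^{(j+2)}=0$ if and only if $d_{j+1}\mid c$.

(c) The order of $L(f)-L(g)$ is at least $j+3$, and
$$(L(f)-L(g))^{(j+3)}=\sum_{c\in C}t_f(c)\,x_c\,E_c^{(j+2)}.$$

*Proof.* Induct on $j$. A *block* is a word $F$ obtained from some $f_{(i,l)}$ with $d_j\mid i,l$ by arbitrary changes at multiples of $d_j$. We prove the assertions of (a) for $L(F)-L(F-\varphi)$, for every block $F$.

*Parts (a) and (b) for $j=1$.* Since $\varphi$ is odd, (2) applies to the pair $F,F-\varphi$, with $v=\varphi$ and $u=t_F-\varphi$. The $v$-factor vanishes on any triple containing a multiple of $d_1$. This proves (a).

For $F=f_{(c,N)}$, we have $u(i)=f(c+i)-f(i)$ whenever $0<i<N-c$ and $d_1\nmid i$. If $d_2\mid c$, these values vanish, so $E_c^{(3)}=0$. The same holds for $N-c$.

Conversely, suppose $E_c^{(3)}=0$, and let $d_1\nmid i$. Some $i'$ has $\delta\varphi(i,i')\ne0$. Otherwise, summing over $i'$ would give $\varphi(i)=0$, and $i$ would be a period. Therefore
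$$u(i+y)+u(i'+y')=u(i+i'+y+y')\qquad\text{for all } y,y'\in d_1\mathbb Z/(N-c).$$
Summing over $y'$ shows that $u$ is constant on $i+d_1\mathbb Z$.

If also $E_{N-c}^{(3)}=0$, then on this residue class the function $f(c+\cdot)-f(\cdot)$ is a constant $\eta$ on $(0,N-c)$ and a constant $\eta'$ on $(N-c,N)$. Its sum is zero, so $(N-c)\eta+c\eta'=0$. Here $\eta,\eta'\in\{0,\pm1\}$, and $c\ne N/2$ because $t_f(c)\ne0$. Thus $\eta=\eta'=0$, and $d_2\mid c$.

*Parts (a) and (b) for $j\ge2$.* Off $d_{j-1}\mathbb Z$, a block $F$ coincides with the $d_j$-periodic function $f$, and $t_F=\varphi$ there. So $F-\varphi$ is the reflection of $F$ at $d_1$. This reflection has the same numbers $d_1,\dots,d_j$, and its set $C_F$ lies in $d_{j-1}\mathbb Z$.

Apply the lemma for $j-1$ to $F$. It shows that $L(F)-L(F-\varphi)$ has order at least $j+2$. It also shows that the part of order $j+2$ involves no $x_n$ with $d_j\mid n$, and that this part vanishes exactly when $C_F\subset d_j\mathbb Z$.

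For $F=f_{(c,N)}$, the last condition says that $f(c+i)=f(i)$ for all $0<i<N-c$ with $d_j\nmid i$. Combining the conditions for $c$ and $N-c$ gives (b).

*Part (c).* Obtain $f^\circ,g^\circ$ from $f,g$ by putting zeros on $d_j\mathbb Z$. Then $g^\circ=(f^\circ)^*$. Group the terms of $L(f)$ by their cuts in $d_j\mathbb Z$:
$$L(f)=\sum_{\{c_1<\dots<c_l\}}L(f^\circ_{(0,c_1)})L(f^\circ_{(c_1,c_2)})\cdots L(f^\circ_{(c_l,N)}).$$
Here the $c_i$ range over positions of ones of $f$ in $d_j\mathbb Z$. Subtract the same expansion of $L(g)$.

The terms with $l=0$ cancel. By the result for blocks, the terms with $l$ cuts contribute only in order at least $j+2+l$. Reversal gives
$$L(f^\circ_{(0,c)})-L(g^\circ_{(0,c)})=-\big(L(f^\circ_{(N-c,N)})-L(g^\circ_{(N-c,N)})\big).$$
So the part of order $j+3$ is
$$\sum_{d_j\mid c}\big(f(c)-f(N-c)\big)\,x_c\,\big(L(f^\circ_{(c,N)})-L(g^\circ_{(c,N)})\big)^{(j+2)}.$$
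The same grouping applied to $E_c$ shows that the last factor is $E_c^{(j+2)}$. ∎

**Proposition 7.** Suppose $L(f)-L(g)$ is nonzero, has order at least $4$, and has lowest part $P$. Then $P$ has degree exactly one in some variable $x_c$, and the coefficient of $x_c$ is, up to sign, the lowest part of some $L(\hat f)-L(\hat g)$.

*Proof.* Choose a shortest chain $f=f^0,\dots,f^r=g$ as in Lemma 5. Each step changes the word. Let $C_i$, $d_{i,j}$ and $E_{i,c}$ be the data of step $i$, and put $C_{r+1}=\emptyset$. Then $C_1\supseteq C_2\supseteq\cdots$, and $t_{f^{i-1}}=t_f$ on $C_i$.

For $i<r$, the set $C_i\setminus C_{i+1}$ is nonempty, since otherwise steps $i$ and $i+1$ would cancel. It is also invariant under adding $D_{i+1}$ modulo $N$. So the subgroup it generates contains $C_i$.

Let $j\ge1$ be maximal such that $C_i\subset d_{i,j}\mathbb Z$ for all $i$. It exists by Lemma 6(c), because $L(f)\ne L(g)$. Then $L(f)-L(g)$ has order at least $j+3$, and
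$$(L(f)-L(g))^{(j+3)}=\sum_{c\in C_1}t_f(c)x_cQ_c,\qquad Q_c=\sum_{i:\,c\in C_i}E_{i,c}^{(j+2)}.$$

Take the least $i$ with $C_i\not\subset d_{i,j+1}\mathbb Z$. Some $c\in C_i\setminus C_{i+1}$ is not a multiple of $d_{i,j+1}$. By Lemma 6(b), $Q_c$ or $Q_{N-c}$ is nonzero.

Among all $c$ with $Q_c\ne0$, choose one lying in $C_l$ with $l$ maximal. By Lemma 6(a), $x_c$ occurs in no $Q_{c'}$. So the displayed sum is $P$, it is linear in $x_c$, and the coefficient of $x_c$ is $\pm Q_c$. Finally, the sum defining $Q_c$ telescopes to the lowest part of $L(f_{(c,N)})-L(f^l_{(c,N)})$. ∎

*Proof of Theorem 2.* Every minor of $(x_{a_i+b_j})$ is nonzero, because its diagonal monomial occurs only once. If $x_c$ occupies $s$ cells, these lie in distinct rows and columns. The coefficient of $x_c^s$ is then, up to sign, the complementary minor. So the determinant has degree $s$ in $x_c$.

Proposition 7 therefore turns a counterexample with $k\ge4$ into one with $k-1$. Section 3.1 excludes $k=3$. ∎

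For $\nu=(a_1,\dots,a_k\mid b_1,\dots,b_k)$ in Frobenius notation, Giambelli's formula reads $s_\nu=\det(s_{(a_i|b_j)})$. Its lowest part is $\pm\det(x_{a_i+b_j+1})$. Hence **$r_\alpha-r_\beta=s_\nu$ forces $\nu_3\le2$.**

## 4. Durfee square of side two: preliminaries

From now on $\nu=(A,a\mid B,b)$, with $A>a\ge1$ and $B>b\ge1$. Put
$$e=B-b,\quad e'=A-a,\quad p=a+b+1,\quad q=p+e,\quad q'=p+e',\quad N=q+q',$$
$$H=L(1^b0^a),\quad H_1=L(1^B0^a),\quad H_2=L(1^b0^A),\quad H_3=L(1^B0^A).$$
These four polynomials have degrees $p,q,q',N-p$.

A ribbon Schur function contains exactly one hook Schur function, which is determined by the number of rows. So $\alpha$ and $\beta$ have equal length. By Giambelli's formula, their words $f,g$, taken in a suitable order, satisfy
$$L(f)-L(g)=HH_3-H_1H_2=(-1)^{B+b}s_\nu.\tag{3}$$
*Conjugation*, $(f,g)\mapsto(\bar g,\bar f)$, takes solutions for $\nu$ to solutions for $\nu'$. It interchanges $a\leftrightarrow b$, $e\leftrightarrow e'$ and $q\leftrightarrow q'$.

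**Proposition 8.** Up to conjugation and reversal of either word, the solutions of (3) are:

- **(S1)** $f=0^a1^B0w'$ and $g=0^a1^b01^ew'$, where $w'=1^b0^ay0^{e'-1}$ and $y\in\{0,1\}$;
- **(S2)** $f=10110^A10$ and $g=10^A10110$, where $a=2$ and $b=e=1$.

Put $A=m-1$, $a=n-2$, $B=c+d+1$ and $b=c$, and use $L(w)=(-1)^{\operatorname{wt}w+1}r_w$. Then (S1) gives rows I and II of Theorem 1, and (S2) gives row V. Their conjugates give rows III, IV and VI. So it remains to prove Proposition 8.

These pairs do solve (3). For (S1), identity (1) gives
$$L(f)-L(g)=HL(1^ew')-H_1L(w'),\qquad L(w')=H_2+yx_{e'}H,\qquad L(1^ew')=H_3+yx_{e'}H_1.$$
For (S2), change the third letter of $f$ and the third-last letter of $g$ to $0$. By (1), this subtracts $L(10)L(10^A10)$ from both $L(f)$ and $L(g)$. The resulting pair is a conjugate of (S1) with $y=1$.

### 4.1. Words differing in two places

**Lemma 9.** Suppose (3) holds with $f=w1M0w'$ and $g=w0M1w'$, where $w\in\{0^a1^b,1^b0^a\}$ and $w0M$ has size $n\in\{q,q'\}$.

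(a) Some $h\in\{1^B0^a,1^b0^A\}$ of size $n$ satisfies $g_i+g_{n-i}=h_i+h_{n-i}$ for all $0<i<n$ with $i\ne p,n-p$.

(b) If $M=1^{e-1}$, and either $e\ge2$ or $w=0^a1^b$, then the pair is (S1).

*Proof.* By (1), $L(f)-L(g)=HL(M0w')-L(w0M)L(w')$. Hence $L(w0M)L(w')\equiv H_1H_2\pmod H$. The quotient by $H$ is the polynomial ring in the $x_i$ with $i\ne p$, and all four factors remain irreducible there. So $L(w0M)$ is congruent to $H_1$ or $H_2$. Comparing parts of order two gives (a).

For (b), if $e\ge2$, then (a) with $i=1$ gives $w=0^a1^b$. So in all cases (3) reads
$$H\big(L(1^ew')-H_3\big)=H_1\big(L(w')-H_2\big).$$
Thus $L(w')=H_2+QH$ and $L(1^ew')=H_3+QH_1$ for some $Q$. Let $y$ be the coefficient of $x_{e'}$ in $Q$. Let $\eta$ be the letterwise difference $w'-1^b0^A$, extended by zero to $\mathbb Z$. The parts of order two give
$$\eta_i+\eta_{q'-i}=y\big(\chi(i=p)+\chi(i=e')\big),\qquad \eta_{i-e}+\eta_{q'-i}=y\big(\chi(i=q)+\chi(i=e')\big).$$
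So $\eta_i-y\chi(i=p)$ is $e$-periodic and finitely supported. It is therefore zero. ∎

### 4.2. Normalization

Write $f'=f^*$ and $g'=g^*$. Applying $\theta$ to (3) shows that $f,g$ have equal weight, so both contain both letters. The part of order two in (3) says
$$f_i+f'_i-g_i-g'_i=\chi(i=p)+\chi(i=N-p)-\chi(i=q)-\chi(i=q').\tag{4}$$
At positions other than $p,q,q',N-p$, define $u=f-g'$ and $v=f-g$, with supports $U$ and $V$. Thus $f_i=g_i\ne f'_i=g'_i$ on $U$, and $f_i=g'_i\ne f'_i=g_i$ on $V$. Both sets are symmetric about $N/2$ and omit $N/2$.

Reversing $g$ interchanges $U$ and $V$. After doing this if necessary, and then possibly reversing both words, we may assume
$$V=\emptyset\ \text{ or }\ \min U<\min V;\qquad f_p=1,\quad g_p=0,\quad f'_p=g'_p.\tag{N}$$
Conjugation preserves (N).

### 4.3. Three consequences of (3)

**The gradient.** For a finite or infinite word $S$, put $\Phi(S)=1+\sum_iS_iL(S_{<i})z^i$. If $w$ has size $n$, then (1) gives
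$$\Phi(w1S)-\Phi(w0S)=z^nL(w)\Phi(S).\tag{5}$$
For $F$ of degree $n$, put $\Gamma F=\sum_{i=0}^{n-1}z^i\,\partial F/\partial x_{n-i}$. The definition of $L$ gives $\Gamma L(w)\equiv\Phi(w)\Phi(w^*)\pmod{z^n}$. Hence $G=\Phi(f)\Phi(f')-\Phi(g)\Phi(g')$ satisfies
$$G\equiv z^pH\,\Gamma H_3-z^qH_1\Gamma H_2-z^{q'}H_2\Gamma H_1+z^{N-p}H_3\Gamma H\pmod{z^N}.\tag{6}$$

**Runs.** Applying $\kappa$ to (6) shows that $f$ and $g$ have the same unordered pair of numbers of leading and trailing ones. If the ordered pairs differed, the first position where any of the four words has a zero would lie in $V$ and precede $U$, contrary to (N). So $f,g$ both have $\ell$ leading ones and $\ell'$ trailing ones.

Let $\Delta$ be the sum of $Y^{j-i}z^j$ over the intervals $[i,j]$ of ones in $f$, minus the same sum for $g$. The intervals need not be maximal. Define $\Delta'$ likewise from $f',g'$. Then $\partial(\Phi(f)-\Phi(g))=[\ell+1]_Y\Delta$. With $W=Yz$, applying $\partial$ to (6) gives
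$$\begin{aligned}&[\ell+1]_Y[\ell'+1]_W\,\Delta+[\ell'+1]_Y[\ell+1]_W\,\Delta'\\&\qquad=(z^p-z^{q'})[b+1]_Y[B+1]_W-(z^q-z^{N-p})[B+1]_Y[b+1]_W.\end{aligned}\tag{7}$$
This is an exact identity, since both sides have $z$-degree less than $N$. At $z=1$ we have $\Delta=\Delta'$, so (7) gives $\Delta(Y,1)=0$. Thus *$f$ and $g$ have the same multiset of lengths of runs of ones*.

Suppose now that $\ell=b$ and $\ell'=0$. The coefficient of $Yz^n$ in (7), combined with (4), gives
$$\chi(f_{n-1}f_n=10)+\chi(f'_{n-1}f'_n=01)=\chi(g_{n-1}g_n=10)+\chi(g'_{n-1}g'_n=01).\tag{8}$$
Let $R_f(i)$ be the number of consecutive ones in $f$ starting at position $i$. Setting $W$ equal to a nontrivial $(b+1)$th root of unity $\zeta$ in (7) gives
$$\zeta^{R_g(i)}-\zeta^{R_f(i)}=\big(\chi(i=p)-\chi(i=q')\big)(1-\zeta^e).$$
This also holds for $\zeta=1$. So, modulo $b+1$,
$$\begin{gathered}R_f(i)\equiv R_g(i)\ \text{ for } i\ne p,q';\qquad R_f(p)\equiv e;\\ \text{if } e\not\equiv0,\ \text{ then } R_g(q')\equiv e\ \text{ and } f_{q'}=0.\end{gathered}\tag{9}$$
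For the last assertion, note that $R_f(q')\equiv0$, so $f_{q'}=1$ would violate the congruence at $q'+1$.

**Prefixes.** Let $P_w$ be the sum of $\pi$ over all prefixes of $w$, including the empty one. At $z=1$, we have $\theta\Phi(w)=(1-X)P_w$ in degrees below the size of $w$. Apply $\theta$ to (6) and divide by $(1-X)^2$. Modulo $Y^{b+1}$, the right side becomes $-XY^b(X^a[A+1]_X-X^A[a+1]_X)$. This identity and its conjugate are
$$P_gP_{g'}-P_fP_{f'}\equiv X^{a+1}Y^b[e']_X\pmod{Y^{b+1}},\tag{10}$$
$$P_fP_{f'}-P_gP_{g'}\equiv X^aY^{b+1}[e]_Y\pmod{X^{a+1}}.\tag{11}$$
A priori they hold in total degree below $N$. The terms of higher degree are divisible by $\pi(f)=\pi(g)$. Whenever we use (10) or (11), the words have more than $b$ ones and more than $a$ zeros, so no truncation is needed.

**Lemma 10.** Suppose $\ell=b$, $\ell'=0$ and $e=1<e'$. If $g$ vanishes on $[p,q'-2]$ and at $q$, then $g_{q'-1}=0$.

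*Proof.* Suppose $g_{q'-1}=1$, so that $q'-1>q$. By (9), $f_{q'}=0$ and $R_f(q'-1)\equiv R_g(q'-1)\equiv2$. Since $R_f(q'-1)\le1$, this forces $f_{q'-1}=0$.

Thus $q'-1\in V$. By symmetry, $f_{q+1}=1$ and $g_{q+1}=0$, and $q+2\le q'-1$. Now (9) forces $f_{q+2}=1$. But $f_{q'-1}=0$, and (4) shows that $f$ vanishes on $[q+2,q'-2]$, because $g$ and $g'$ do. ∎

## 5. Elements of $V$ up to $p+1$

**Lemma 11.** If $V$ meets $[1,p)$, then after possibly conjugating we have $a\ge2$ and
$$f=1^b0^{a-1}11\cdots,\quad g=1^b0^{a+1}\cdots,\quad f'=0^{a-1}1^b00\cdots,\quad g'=0^{a-1}1^{b+1}0\cdots.\tag{12}$$

*Proof.* Conjugate so that $f_1=1$. The right side of (3) involves no $x_n$ with $n>N-p$. So, by (2), Lemma 4 applies on $[1,p)$. Let $d,\tilde u$ be as there. Let $i_+$ and $i_-$ be the least positive integers at which $\tilde u$ equals $1$ and $-1$. Then $i_++i_-\le d$, $\ell<i_-$ and $\ell'<i_+$.

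Let $y$ be the last element of $V$ below $p$, and put $r=p-y$. An interval of ones through an earlier $y'\in V$ ends before $y'+i_-$ in $f,g$, and before $y'+i_+$ in $f',g'$. It therefore contributes to (7) only in $z$-degrees below $y'+d\le y$.

Define the following numbers of consecutive ones:

- $\sigma$ and $\sigma'$, immediately before $y$ in $f$ and $f'$ (these are the same in $g$ and $g'$);
- $\rho$ and $\rho'$, immediately after $y$ in $g$ and $g'$, counting only positions up to $p$;
- $R$, at the end of $f_{<p}$.

The coefficient of $z^y$ in (7) gives $[\ell+1]_Y[\sigma+1]_Y=[\ell'+1]_Y[\sigma'+1]_Y$. That is,
$$\{\ell,\sigma\}=\{\ell',\sigma'\}.\tag{13}$$
The coefficients of $z^{y+1},\dots,z^p$ then give, for some integer $c$,
$$v(y)\big([\rho+1]_W[\ell'+1]_W-[\rho'+1]_W[\ell+1]_W\big)\equiv cW^r\pmod{W^{r+1}},\tag{14}$$
$$Q:=[R+1]_Y+cY^r[\sigma+1]_Y=[b+1]_Y/[\ell+1]_Y.\tag{15}$$
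If $R\ge r-1$, then $f_{<p}$ and $g_{<p}$ end in $r-1$ and $r+\sigma$ ones, in some order. In that case $Q=[r]_Y+c'Y^r[\sigma+1]_Y$ for an integer $c'$.

First use the conjugate of (15), which counts zeros. There are no leading zeros, so its right side is $[a+1]_Y$. If $R<r-1$, this forces $c=0$ and $R=a$. Otherwise it forces $c'\in\{0,1\}$. In both cases, one word $k\in\{f_{<p},g_{<p}\}$ ends in exactly $a$ zeros.

Next we show that $\ell=b$. Otherwise (15) gives $Q=1+Y^{\ell+1}+\cdots$, with $\ell\ge1$. This is impossible for $r=1$, when $Q=1+c'Y[\sigma+1]_Y$. For $r\ge2$ we have $f_{p-1}=g_{p-1}=0$, so $R=0$ and $\rho\le r-2$. Hence $c=1$, $r=\ell+1$, $\sigma=0$ and $\rho<\ell$. By (13), $\ell'$ is $0$ or $\ell$.

- If $\ell'=0$, the left side of (14) has a nonzero coefficient at $W^\ell$.
- If $\ell'=\ell$, it is zero or has a nonzero term of degree at most $\ell$.

Both contradict (14). Thus $\ell=b$ and $k=1^b0^a$.

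The word $k$ equals $1$ wherever $\tilde u=1$, and equals $0$ wherever $\tilde u=-1$. So $i_+\le b<i_-<d$ and $p\le d+i_+$. Consequently $y=d$ and $f_{<y}=1^b0^{d-1-b}$.

By (13) and its conjugate, $f'_{<y}$ is this word or its reverse. By (N) it is the reverse. Hence $i_+=1$, $p=y+1$ and $a\ge2$. Finally, (14) and (15) with $r=1$ give $f_y=v(y)(1+f'_p)$. So $v(y)=1$ and $f'_p=0$. ∎

**Lemma 12.** A solution satisfying (12) is (S2).

*Proof.* Here $\ell=b$ and $\ell'=0$. The coefficient of $X^{a-1}$ in (11) gives $R_f(p-1)=b+1$. By (9),
$$e\equiv b,\qquad R_g(q')\equiv b\pmod{b+1},\qquad f_{q'}=0.$$
Let $\rho$ and $\rho'$ count the ones immediately after the $a$th zero in $f$ and in $g'$. The coefficient of $X^a$ in (11), divided by $Y^{b+1}$, reads
$$Y^{b+1}[\rho]_Y+[b]_Y+[b+1]_Y\big(J-[\rho'+1]_Y\big)=[e]_Y,\tag{16}$$
where $J=1$ if $a\ge3$, and $J=[b+1]_Y$ if $a=2$.

Suppose $a\ge3$. The coefficient of $Y^b$ in (16) forces $\rho'=0$ and $e\le b$, so $e=b$. Then $R_g(q')\ge b$ gives $g'_{p+1}=g_{q'+b-1}=1$, contradicting $\rho'=0$.

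So $a=2$. Let $r,r'\ge2$ be the lengths of the runs of zeros starting at $p-1$ in $g$ and in $f'$. Identity (10) gives $[2]_X[r]_X=[r']_X+X[e']_X$. Hence $e'\le r$.

Suppose $b\ge2$. Since $f=1$ on $[p,p+b-1]$ and $f_{q'}=0$, we have $e'\ge b$. By (9), $g_{p+1}=1$, so $r=2$ and $b=e'=2$. Then $\rho=R_f(q'+1)\equiv R_g(q'+1)\equiv1\pmod3$. But (16) at a primitive cube root of unity gives $\rho\equiv0$.

Thus $b=1$, $p=4$ and $f_5=0$. By (8), $g'_5=1$ and $f'_5=0$. So $\rho'\ge1$, and the coefficient of $Y$ in (16) gives $e=1$.

If $e'=1$, then $N=10$, all letters are known, and the pair is (S2). Otherwise (4) gives $g_5=0$. Since $r\ge e'$, Lemma 10 shows that $g$ vanishes on $[4,q'-1]$. So $g=10^A10110$, and (4) gives $f=10110^A10$. ∎

**Lemma 13.** Let $e,e'\ge2$, $w\in\{0^a1^b,1^b0^a\}$ and $y\in\{0,1\}$. No solution satisfying (N) has
$$f=w11\cdots,\quad g=w00\cdots,\quad f'=yw^*0\cdots,\quad g'=yw^*1\cdots.$$

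*Proof.* Conjugate so that $w=1^b0^a$. Let $\rho=R_f(p)\ge2$. Let $r\ge2$ be the number of consecutive zeros of $g$ starting at $p$.

*Case $y=1$.* By (N), $b\ge2$. Put $\rho'=R_{g'}(p+1)\ge1$. Identities (10) and (11) give
$$r=e',\qquad [2]_Y[\rho]_Y=[e]_Y+Y[b+1]_Y[\rho']_Y.$$
Comparing degrees gives $\rho\ge3$. Thus $f_{p+2}=1$ and $g_{p+2}=\chi(e'=2)$. By (4), $g'_{p+2}\ge1+\chi(e=2)$. So $\rho'\ge2$ and $e\ge3$. The coefficient of $Y^2$ is then $2$ on the left and $3$ on the right, a contradiction.

*Case $y=0$.* Now $\ell=b$ and $\ell'=0$. Identity (11) gives $\rho=e$, so $f=1$ on $[p,q-1]$ and $f_q=0$. By (9) at $p+1$, we have $e\equiv1\pmod{b+1}$. Hence $e\ge b+2$. Also $f_{q'}=0$ and $g_{q'}=1$, so $q'\ge q$.

Let $r'$ be the number of consecutive zeros of $f'$ starting at $p+1$. Identity (10) gives
$$[r]_X[a+2]_X=[e']_X+X[r']_X.$$
The coefficients on the right are at most $2$. So $r=2$ and $\{e',r'+1\}=\{a+2,a+3\}$. In particular, $f'$ vanishes on $[p+1,q'-2]$. Equation (8) at $n=q$ says
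$$g'_{q-1}=g_{q-1}(1-g_q).$$
If $q<q'$, then (4) gives $g_q=0$ and $g_{q-1}+g'_{q-1}=1$, a contradiction.

If $q=q'$, then $g_q=1$, so $g'_{q-1}=0$. By (4), $f'_{q-1}=0$. Hence $f'_{p+2}=0$, and (9) at $N-p-2$ gives $g_{N-p-2}=0$. So $g$ has zeros at $p+1$, $q+1$ and $q+e-2$. Its first and last runs of ones have lengths $b$ and $b+1$. Thus every run of ones in $g$ is shorter than $e$. But $f$ has a run of $e$ ones, contradicting (7) at $z=1$. ∎

## 6. Completion of the proof

By Lemmas 11 and 12, we may assume that $V$ misses $[1,p)$. Conjugate so that $e\le e'$. Then (6) gives
$$G\equiv z^pH\,\Phi(1^B0^\infty)-z^qH_1\Phi(1^b0^\infty)\pmod{z^{q'}}.\tag{17}$$
Put $w=f_{<p}=g_{<p}$. The coefficient of $z^p$ gives $L(w)=H$. By Lemma 3, $w\in\{0^a1^b,1^b0^a\}$.

The coefficient $G_n$ of $z^n$ depends only on the first $n$ letters of $f,g,f',g'$. Treating these four prefixes as independent words, we obtain the following rule from the definition of $\Phi$.

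**Swap rule.** Let $n\in V$. Replace $f_n,g_n$ by a common letter $s$, and $f'_n,g'_n$ by a common letter $s'$. Call the resulting coefficient $\tilde G_n$. Then
$$G_n=\tilde G_n+v(n)\big(L(k)-L(k')\big),$$
where $k\in\{f_{<n},g_{<n}\}$ and $k'\in\{f'_{<n},g'_{<n}\}$ come from the two words that were changed. By (N), $k$ and $k'$ must differ at some position other than $p,q$.

### 6.1. Between $p$ and $q$

Let $S=f_{p+1}f_{p+2}\cdots$ and $c=1-f'_1$. Below $\min(V\cup\{q\})$, identity (5) gives $G=z^pH\Phi(S)\Phi(f')$. Compare this with (17). The first coefficient gives $S_1=c$. For $j\ge2$, the polynomials $L(0^{j-1})$ and $L(1^{j-1})$ are linearly independent. So by induction $S_j=c$ and $f'_j=\bar c$, as long as $p+j$ is in this range.

Suppose $n=p+j=\min V<q$. The swap rule with $s=c$ has $k=wyc^{j-1}$ for some letter $y$, and $v(n)=(2y-1)(\bar c-c)$.

If $f'_j=c$, then $j\ge2$, and (17) gives $HL(\bar c^{j-1})=(2y-1)(L(k)-L(k'))$. Applying $\theta$ gives $\pi(k)=\pi(wy\bar c^{j-1})$, which is false.

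So $f'_j=\bar c$ and $L(k)=L(k')$. By Lemma 3 and (N), $k'=k^*$. Since $k'$ begins with $\bar c$, we get $j=1$, $y=\bar c$ and $v(n)=1$. Lemma 13 excludes this.

Therefore $V$ misses $[1,q)$, and $S$ and $f'$ begin with $c^{e-1}$ and $\bar c^{e-1}$.

If $q=q'$, then $V=\emptyset$, and Lemma 9(b) or its conjugate finishes the proof. Assume from now on that $q<q'$. By (4), exactly one of $(f_q,g_q)$ and $(f'_q,g'_q)$ is $(0,1)$, and the other has equal entries.

### 6.2. The case $(f_q,g_q)=(0,1)$

By (5), the coefficient of $z^q$ in (17) gives
$$(f'_e-\bar c)\,HL(\bar c^{e-1})=L(wc^e)-H_1.$$
If $f'_e=c$, then $e\ge2$. Applying $\theta$ gives $(Y-X)X^{e-1}=0$ for $c=1$, and $XY^{e-1}=X^e$ for $c=0$. Both are false. Hence $L(wc^e)=H_1$. By Lemma 3, $c=1$ and $w=0^a1^b$, and $f'$ begins with $0^e$.

By Lemma 9(b), it suffices to show that $V=\emptyset$. Suppose $n=\min V$, so $q<n<N/2$. Let $Z=f_{q+1}f_{q+2}\cdots$. Below degree $n$,
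$$G=\big(z^pH\Phi(1^eZ)-z^qH_1\Phi(Z)\big)\Phi(f').$$
By (5), the patterns $Z=1^b0^ay0^\infty$ and $f'=0^\infty$ give the right side of (17), for either value of $y$.

A first departure from these patterns in a degree $i<n$ would give
$$f'_{i-p}\,HL(0^{i-p-1})+\eta\,\big(L(f_{<i})-L(g_{<i})\big)=0,$$
where $\eta$ is the discrepancy in $Z_{i-q}$. Applying $\theta$ gives $f'_{i-p}=0$. The remaining part of order two is $\eta(x_px_{i-p}-x_qx_{i-q})$. So $\eta=0$ unless $i=p+q$, and there we choose $y$ to be the actual letter. Thus the patterns hold below degree $n$.

Apply the swap rule, taking $s$ from the pattern:
$$f'_{n-p}\,HL(0^{n-p-1})+v(n)\big(L(k)-L(k')\big)=0.$$

Suppose $f'_{n-p}=0$. Then $L(k)=L(k')$. The word $k'$ has at least $n-p$ leading zeros, while $k$ has fewer than $n-p$ trailing zeros. So $k'\ne k^*$, and Lemma 3 gives $n-p\le a$. Then $k$ has at most five runs, so $k'=k$. This contradicts (N).

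Suppose $f'_{n-p}=1$. Since $\operatorname{wt}k\ge b+1$, applying $\theta$ forces $v(n)=-1$ and $\operatorname{wt}k=b+1$. So $e=1$, $n=q+1$ and $k=w10$. Then $L(k')=L(w00)$ by (1). Since $k'$ begins with $01$, Lemma 3 gives $k'=w00$. This also contradicts (N).

### 6.3. The case $(f'_q,g'_q)=(0,1)$

Put $T=f'_{<q}$, $S'=f'_{q+1}f'_{q+2}\cdots$ and $n=\min(V\cup\{q'\})$. Below degree $n$,
$$G=z^pH\,\Phi(S)\Phi(f')-z^qL(T)\,\Phi(S')\Phi(g).\tag{18}$$

One of $S,f'$ begins with $1^{e-1}x$ and the other with $0^{e-1}x'$. When $e=1$, name the letters so that $x\ge x'$. Put $\tau=0^a1^bx1^{e-1}$. The coefficient of $z^q$ gives
$$L(T)=L(\tau)+x'HL(0^{e-1}).$$
If $x'=1$, applying $\theta$ forces $e=1$ and $x=0$, contrary to our naming. So $x'=0$, and $T\in\{\tau,\tau^*\}$ by Lemma 3.

Put $\mu=1^b0^\infty$ and $\gamma=1^{e-1}x\mu$. By (1) and (5), the right side of (17) equals $z^pH\Phi(\gamma)-z^qL(T)\Phi(\mu)$. Assign patterns as follows:

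- $(S,f')$ has pattern $(0^\infty,\gamma)$ if $T=\tau^*$, and $(\gamma,0^\infty)$ otherwise;
- $(S',g)$ has pattern $(0^\infty,\mu)$ if $w=1^b0^a$, and $(\mu,0^\infty)$ otherwise.

The first $e$ letters of $S$ and $f'$ agree with their patterns. In particular, $e\le a$ if $T\ne\tau^*$.

**Claim A.** For $q\le i<\min(n,p+q)$, the words $S,f'$ agree with their patterns through index $i-p$, and $S',g$ agree with theirs through index $i-q$.

*Proof.* Induct on $i$. For $i>q$, equations (17) and (18) give $HD=L(T)D'$, where $D$ is the coefficient of $z^{i-p}$ in $\Phi(S)\Phi(f')-\Phi(\gamma)$, and $D'$ is the coefficient of $z^{i-q}$ in $\Phi(S')\Phi(g)-\Phi(\mu)$. The polynomials $H$ and $L(T)$ are irreducible of different degrees, and $\deg D'<p$. So $D=D'=0$.

By induction, each of $D,D'$ is a linear combination of the values of $L$ on the two pattern prefixes. The coefficients are the discrepancies in the next letters. The two prefixes have different weights, with two exceptions: for $D'$ at index $1$, and for $D$ at index $2$ when $e=1$ and $x=0$. In these exceptions $g_1$, respectively $f'_2$, already agrees with its pattern. So all discrepancies vanish. ∎

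Suppose $n\in V$, $n\le p+q$, and $f'_{n-p}$ and $g_{n-q}$ agree with their patterns. Then the swap rule, with $s,s'$ taken from the patterns of $S,S'$, gives
$$L(k)=L(k').\tag{19}$$

**Claim B.** If $T$ has $j_0$ leading zeros, then $g$ vanishes on $[p,q'-1-j_0]$.

*Proof.* Consider the coefficient of $X^AY^b$ in (10). It shows that there are prefixes of $g$ and $g'$, of lengths $i$ and $j$ with $i+j=q'-1$, whose total weight is $b$ and which are not both equal to the corresponding prefixes of $f$ and $f'$. Since $\operatorname{wt}(T1)>b$, we have $j<q$. Hence $i\ge p$. Now $w$ accounts for all $b$ ones. So $j\le j_0$, and $g$ vanishes on $[p,i]$. ∎

If $g$ vanishes on all of $[p,q'-1]$, then $V=\emptyset$, and the conjugate of Lemma 9(b) finishes the proof. There are three cases.

**Case 1: $T$ begins with $1$.** Claim B gives the required vanishing.

**Case 2: $T=\tau^*$ begins with $0$.** Then $e=1$, $x=0$ and $T=01^b0^a$. We have $g_q=S_1=0$, and $g$ vanishes on $[p,q'-2]$ by Claim B. If $w=1^b0^a$, Lemma 10 finishes the proof.

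Let $w=0^a1^b$. If $V\ne\emptyset$, then necessarily $n=q+1$ and $v(n)=1$. Equation (19) then holds with $k=w10$ and $k'=T0$, which have different weights. So $V=\emptyset$ and $n=q'$.

The word $g$ leaves its pattern at index $a+1$, so Claim A gives $q'\le q+a+1$. Claim A then shows that $S$ begins with $0^{e'-1}$, as required.

**Case 3: $T=\tau\ne\tau^*$.** The word $f'$ leaves its pattern at index $a+1$. So $n\le p+a+1$, and Claim A applies in every degree from $q$ to $n-1$.

*Suppose $w=0^a1^b$.* Below $n$ we have
$$f=w\,1\,1^{e-1}x\,\mu,\qquad f'=w\,x\,1^{e-1}0\,\mu.$$
So $U$ has no element below $n$. By (N), $V=\emptyset$. Then $n=q'$, and $U=\emptyset$ as well. Lemma 9(b) now applies to $(f',g)$ if $x=1$, and to $(f,g')$ if $x=0$.

*Suppose $w=1^b0^a$.* Assume first that $n\in V$, so $n<N/2$.

If $n=p+a+1$, then $S$ agrees with $\gamma$ through index $a$. Hence $g$ has a one at $p+1$ or $p+2$; here $\gamma_1=0$ implies $a\ge2$, because $\tau\ne\tau^*$. Claim B gives $e'\le a+2$. Since $e\le a$, we get $N/2\le p+a+1=n$, a contradiction.

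Thus $n\le p+a$, and (19) holds. The word $k'$ begins with exactly $a$ zeros. The word $k$ is $1^b0^a$ followed by between $2$ and $a$ further letters. It has no leading zeros, and its number of trailing zeros is not $a$. This contradicts Lemma 3.

Therefore $V=\emptyset$, $n=q'$ and $e'\le a+1$. For $1\le i<e'$, Lemma 9(a) gives $g_i+g_{q'-i}=\chi(i\le b)=g_i$. So $g$ vanishes on $[p,q'-1]$, as required.

This proves Proposition 8, and with it Theorem 1. ∎
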